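\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\eps}{\varepsilon}

\title{Elementary bounds on Ramsey numbers of double stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Norin, Sun and Zhao proved two theorems on the Ramsey number of the double star $S(n,m)$. The first gives lower bounds which refute a conjecture of Grossman, Harary and Klawe. The second, obtained by a flag algebra computation, states that $r(S(n,m))\le n+2m+2$ for $m\le n\le 1.699(m+1)$. We give a short deterministic proof of the first theorem in full, with constants in place of its $o(m)$ error terms. We recover the second only in part: our proof needs no computer, but it reaches $1.64$ rather than $1.699$.
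\end{abstract}
\maketitle

\section{Introduction}

For a graph $G$, let $r(G)$ be the smallest $p$ for which every red--blue coloring of the edges of $K_p$ has a monochromatic copy of $G$. For integers $n\ge m\ge0$, the \emph{double star} $S(n,m)$ is the tree formed from an edge, its \emph{bridge}, by attaching $n$ leaves at one end and $m$ leaves at the other. The study of $r(S(n,m))$ goes back to the following result.

\begin{thm}[Grossman, Harary and Klawe~\cite{GHK}]\label{t:GHK}
Suppose that $n\le\sqrt2\,m$ or $n\ge 3m$. Then
$$r(S(n,m))=\begin{cases}\max(2n+1,\,n+2m+2)&\text{if $n$ is odd and $m\le2$,}\\ \max(2n+2,\,n+2m+2)&\text{otherwise.}\end{cases}$$
\end{thm}

The same authors conjectured that $r(S(n,m))\le\max(2n+2,n+2m+2)$ always holds. Norin, Sun and Zhao~\cite[Theorem 1.3]{NSZ} refuted this by proving the two bounds below with error terms $o(m)$. Our first result is their theorem with explicit constants.

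\begin{thm}\label{t:lower}
If $n\ge m\ge0$, then
\begin{equation}\label{e:C5}
r(S(n,m))\ge \frac56m+\frac53n-4.
\end{equation}
If moreover $n\ge2m$, then
\begin{equation}\label{e:LK7}
r(S(n,m))\ge \frac{21}{23}m+\frac{189}{115}n-26.
\end{equation}
\end{thm}

Thus the conjecture is false whenever $\frac74m+9<n\le\frac{105}{41}m-79$. The tree $S(2k-1,k-1)$ has color classes of sizes $k$ and $2k$, and by (\ref{e:LK7}) its Ramsey number is at least $4.2k-29$. As observed in~\cite{NSZ}, a bound of this kind answers a question of Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, who had asked whether every such tree has Ramsey number $4k-1$.

The idea of thinning out a blow-up of $C_5$ or of the line graph of $K_7$ belongs to~\cite{NSZ}. There the thinning is random, concentration is used to control the overlaps of neighborhoods, and a limiting argument converts densities into Ramsey numbers. We show that these overlaps can be ignored. Arbitrary regular bipartite graphs may then replace the random ones, and the proof becomes a single count. Regular bipartite graphs between blue cliques are also used, for other trees, by Das, Reed and Skokan~\cite{DRS}.

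We turn to upper bounds. The second theorem of Norin, Sun and Zhao~\cite[Theorem 1.5]{NSZ} asserts that $r(S(n,m))\le n+2m+2$ for $m\le n\le1.699(m+1)$. Its proof is a semidefinite computation over graphs on seven vertices. The strongest computer-free bound known to us is that of Flores Dub\'o and Stein~\cite{FS}, which asymptotically meets $n+2m$ at $n/m=(1+\sqrt5)/2\approx1.618$ and exceeds it for larger ratios. We go somewhat beyond the golden ratio.

\begin{thm}\label{t:upper}
If $m\le n\le1.64(m+1)$, then $r(S(n,m))\le n+2m+2$.
\end{thm}

Theorem~\ref{t:upper} falls short of~\cite[Theorem 1.5]{NSZ}. \emph{We do not prove that theorem in the range $1.64(m+1)<n\le1.699(m+1)$.}

Section~\ref{s:prelim} reduces the upper bound to a statement about common neighbors. Section~\ref{s:graphs} contains the construction and the counting argument, and Section~\ref{s:back} deduces the two theorems. The proof of Theorem~\ref{t:lower} uses only Lemma~\ref{l:blowup} and can be read on its own. The only result used without proof is Theorem~\ref{t:GHK}, for the two trees $S(1,0)$ and $S(3,1)$ in Theorem~\ref{t:upper}.

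We write $N(v)$ for the set of neighbors of $v$. In a coloring, $N_B(v)$ denotes the set of blue neighbors of $v$.

\section{From colorings to common neighbors}\label{s:prelim}

The two lemmas of this section and their proofs come from~\cite[Lemma 3.4]{GHK} and~\cite[Section 2]{NSZ}. We reproduce the case that we need.

\begin{lem}\label{l:embed}
Let $uv$ be an edge of a graph $G$. If $\deg(u)\ge n+1$, $\deg(v)\ge m+1$ and $|N(u)\cup N(v)|\ge n+m+2$, then $G$ contains $S(n,m)$.
\end{lem}

\begin{proof}
The sets $X=N(u)\setminus\{v\}$ and $Y=N(v)\setminus\{u\}$ satisfy $|X|\ge n$, $|Y|\ge m$ and $|X\cup Y|\ge n+m$. Pick $n$ leaves for $u$ from $X$, using as few vertices of $Y$ as possible. Either all of $Y$ is left, or exactly $|X\cup Y|-n$ of its vertices are left. In both cases there are $m$ leaves for $v$.
\end{proof}

\begin{lem}\label{l:reduce}
Let $m\le n\le 2m$ and $p=n+2m+2$. Suppose that a coloring of $K_p$ has no monochromatic $S(n,m)$. Then the edges of one color form a graph $H$ with maximum degree at most $n$ such that $|N(u)\cap N(v)|\ge m+1$ whenever $uv\notin E(H)$, the case $u=v$ included.
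\end{lem}

\begin{proof}
First we show that every vertex has degree at least $m+1$ in each color. Otherwise, say, $|N_B(v)|\ge n+m+1$. By Lemma~\ref{l:embed}, each vertex of $N_B(v)$ has blue degree at most $m$, and hence red degree at least $n+m+1$. In particular $N_B(v)\cup\{v\}$ is not a blue clique, so $N_B(v)$ spans a red edge. Lemma~\ref{l:embed} applied to this edge gives a red $S(n,m)$, a contradiction.

Call a vertex \emph{heavy} in a color if its degree in that color exceeds $n$. Every vertex is heavy in some color, since $p\ge2n+2$. Lemma~\ref{l:embed} and the first paragraph give the following.
\begin{itemize}
\item[($*$)] If an end of an edge $uv$ is heavy in the color of $uv$, then at least $p-(n+m+1)=m+1$ vertices are joined to both $u$ and $v$ in the other color.
\end{itemize}
It is now enough to find a color with no heavy vertex, and to let $H$ consist of the edges of that color.

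If there is no such color, we can split the vertices into nonempty sets $X$ and $Y$ which consist of blue-heavy and red-heavy vertices, respectively. Count the triples $(u,v,w)$ of distinct vertices with $u\in X$ and $v\in Y$ in which $wu$ and $wv$ both differ in color from $uv$. By ($*$) there are at least $(m+1)|X||Y|$ of them.

Fix $v\in Y$. A pair of vertices of $X$ serves as $\{u,w\}$ in at most one triple, and only if the pair sends one edge of each color to $v$. There are at most $|X|^2/4$ such pairs. So at most $|Y||X|^2/4$ triples have $w\in X$, and symmetrically at most $|X||Y|^2/4$ have $w\in Y$. Hence $4(m+1)\le p$, contrary to $n\le2m$.
\end{proof}

\section{Blow-ups and triangles}\label{s:graphs}

We begin with the construction. Call $F$ a \emph{$(d,b)$-template} if it is a $d$-regular graph on $2d+1\ge3$ vertices and, for every edge $ij$, exactly $b$ neighbors of $i$ are neither equal nor adjacent to $j$.

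\begin{lem}\label{l:blowup}
Suppose that a $(d,b)$-template exists. If $t$ is an integer with
$$dt\le n\qquad\text{and}\qquad (d+1+3b)t\le n+m+1+2b\lfloor n/d\rfloor,$$
then $r(S(n,m))\ge(2d+1)t+1$.
\end{lem}

\begin{proof}
We may assume that $t\ge1$. Let $F$ be the template and put $c=\max(0,2t-\lfloor n/d\rfloor)$, so that $0\le c\le t$. Take disjoint sets $V_i$ of size $t$ for $i\in V(F)$. Color blue all edges inside each $V_i$. For each $ij\in E(F)$, also color blue the edges of some $c$-regular bipartite graph between $V_i$ and $V_j$. Color all remaining edges red.

Every red degree equals $d(2t-c)\le n$, so there is no red $S(n,m)$. If $c=0$, then the blue components have $t\le n$ vertices, and we are done. So let $c=2t-\lfloor n/d\rfloor$, and consider a blue edge $uv$ with $u\in V_i$ and $v\in V_j$. We claim that
\begin{equation}\label{e:union}
|N_B(u)\cup N_B(v)|\le(d+1-b)t+2bc.
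\end{equation}
If $i\ne j$, then the closed neighborhoods of $i$ and $j$ in $F$ share $d+1-b$ vertices, and the class of each contributes at most $t$. Another $2b$ vertices lie in just one of these neighborhoods, and the class of each contributes $c$. If $i=j$, choose any $b$ neighbors of $i$. Their classes contribute at most $2c$ each, and the other $d+1-b$ classes of the closed neighborhood contribute at most $t$ each. This proves (\ref{e:union}).

The right side of (\ref{e:union}) equals $(d+1+3b)t-2b\lfloor n/d\rfloor\le n+m+1$. A blue $S(n,m)$ with bridge $uv$ would have all of its $n+m+2$ vertices in $N_B(u)\cup N_B(v)$, so there is none.
\end{proof}

The rest of the section shows that the graph $H$ of Lemma~\ref{l:reduce} cannot exist when $n\le 1.64(m+1)$. The starting point, as in~\cite{GHK,NSZ,FS}, is a count of paths of length two together with a lower bound on the number of common neighbors of an arbitrary pair. We add two ingredients.

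First, the three edges of a triangle cannot all have few common neighbors. Second, the centered numbers of common neighbors have a nonnegative third moment. The latter is an instance of the Schur product theorem, and it plays the role of the Krein condition for strongly regular graphs (see~\cite{BH}). The ingredients are combined through the functions
$$f(y)=y-\tfrac89(y-0.738)^3,\qquad g(y)=\min\bigl(1.4(y-0.36),\,0.28\bigr)-0.09 .$$

\begin{lem}\label{l:numbers}
The following hold.
\begin{enumerate}
\item[(i)] If $1\le y\le1.64$, then $f(y)\ge0.984$.
\item[(ii)] If $0.36\le z\le y\le1.64$, then $f(y)\ge0.44+z\,g(y)$.
\item[(iii)] If $y_1,y_2,y_3\ge0.36$ and $y_1+y_2+y_3\ge1.28$, then $g(y_1)+g(y_2)+g(y_3)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $f$ is concave for $y\ge0.738$, and $f(1)>0.984$ and $f(1.64)>0.987$. This gives (i).

For (ii), first let $y=0.36+s$ with $0\le s\le0.2$. Expanding the cube, and using $s\le0.2$ in the first two inequalities, we get
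\begin{align*}
f(y)-0.44&=-0.031990976+0.618976s+1.008s^2-\tfrac89s^3\\
&\ge-0.032+0.618s+0.83s^2\\
&\ge-0.0324+0.504s+1.4s^2\\
&=1.4sy-0.09\cdot0.36\ \ge\ z(1.4s-0.09)=z\,g(y).
\end{align*}
For $y\ge0.56$ we have $g(y)=0.19$, so it suffices to show that $f(y)-0.19y\ge0.44$. On $[0.56,0.738]$ the left side is at least $0.81y>0.45$. On $[0.738,1.64]$ it is concave, and it exceeds $0.44$ at both ends.

In (iii) the numbers $1.4(y_i-0.36)$ are nonnegative and have sum at least $0.28$. Their sum is still at least $0.28$ after each is capped at $0.28$. Hence $\sum g(y_i)\ge0.28-0.27>0$.
\end{proof}

\begin{thm}\label{t:nograph}
There is no graph $H$ on $p\ge1$ vertices with maximum degree at most $\frac{41}{91}p$ such that $|N(u)\cap N(v)|\ge\frac{25}{91}p$ whenever $uv\notin E(H)$, the case $u=v$ included.
\end{thm}

\begin{proof}
Suppose that $H$ is such a graph. Give each vertex weight $3.64/p$, and write $\int$ for the weighted sum over the vertices. Multiple integrals run over ordered tuples, with repetitions allowed. Let $h(u)$ be the weight of $N(u)$, and let $z(u,v)$ be the weight of $N(u)\cap N(v)$. The hypotheses say that $\eps(u):=1.64-h(u)\ge0$ for all $u$, and that $z(u,v)\ge1$ for $uv\notin E(H)$. Put
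$$y(u,v)=z(u,v)+\tfrac12\bigl(\eps(u)+\eps(v)\bigr).$$
We will estimate $\iint f(y)$ in two ways.

For all $u$ and $v$ we have
\begin{equation}\label{e:range}
0.36\le z(u,v)\le y(u,v)\le1.64.
\end{equation}
The last inequality holds because $z(u,v)\le\frac12(h(u)+h(v))$. For the first, choose $w\notin N(u)\cup N(v)$, which is possible as $2\cdot1.64<3.64$. Each of $N(u)$ and $N(v)$ meets $N(w)$ in weight at least $1$, so they overlap in weight at least $2-h(w)\ge0.36$.

Next, counting the walks of length two from $u$ gives
$$1.64\,h(u)\ge\int z(u,v)\,dv\ge\bigl(3.64-h(u)\bigr)+0.36\,h(u).$$
Thus $h(u)\ge3.64/2.28>1.59$, that is, $\eps(u)<0.05$. Since $\iint z=\int h^2$, we obtain
\begin{equation}\label{e:first}
\iint y=\int\bigl(h^2+3.64\,\eps\bigr)=\int\bigl(1.64^2+0.36\,\eps+\eps^2\bigr)\le\int\bigl(2.6896+0.41\,\eps\bigr).
\end{equation}

For the third moment, let $q=1.64/3.64$. Put $a(u,w)=1-q$ if $uw\in E(H)$, and $a(u,w)=-q$ otherwise. As $q<1/2$ and $1.64q>0.738$, we have
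$$K(u,v):=\int a(u,w)a(v,w)\,dw=z(u,v)+q\bigl(\eps(u)+\eps(v)\bigr)-1.64q\le y(u,v)-0.738.$$
Consequently
$$\iint(y-0.738)^3\ge\iint K^3=\iiint\Bigl(\int a(u,w_1)a(u,w_2)a(u,w_3)\,du\Bigr)^2dw_1\,dw_2\,dw_3\ge0 .$$
Together with (\ref{e:first}), this gives our first estimate,
\begin{equation}\label{e:above}
\iint f(y)\le\int\bigl(2.6896+0.41\,\eps\bigr).
\end{equation}

Now let $uvw$ be a triangle of $H$. The weight of $N(u)\cup N(v)\cup N(w)$ is at most $3.64$, so
$$h(u)+h(v)+h(w)-z(u,v)-z(v,w)-z(w,u)\le3.64 .$$
Equivalently, $y(u,v)+y(v,w)+y(w,u)\ge1.28$. By (\ref{e:range}) and Lemma~\ref{l:numbers}(iii), the values of $g(y)$ on the three edges have a positive sum. The graph $H$ has an edge, and by (\ref{e:range}) this edge lies in a triangle. Since $z(u,v)$ is the weight of the vertices which complete an edge $uv$ to a triangle,
\begin{equation}\label{e:triangles}
\iint_{uv\in E(H)}z\,g(y)=\frac13\iiint_{uvw\text{ a triangle}}\bigl(g(y(u,v))+g(y(v,w))+g(y(w,u))\bigr)>0 .
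\end{equation}

Finally, the vertices outside $N(u)$ have weight $2+\eps(u)$, and those in $N(u)$ have weight $1.64-\eps(u)$. Apply Lemma~\ref{l:numbers}(i) to the pairs with $uv\notin E(H)$ and Lemma~\ref{l:numbers}(ii) to the edges. By (\ref{e:triangles}),
$$\iint f(y)>\int\bigl(0.984(2+\eps)+0.44(1.64-\eps)\bigr)=\int\bigl(2.6896+0.544\,\eps\bigr).$$
As $\eps\ge0$, this contradicts (\ref{e:above}).
\end{proof}

\section{Back to double stars}\label{s:back}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
The cycle $C_5$ is a $(2,1)$-template. Let $t=\lfloor(2n+m)/6\rfloor$. Then $2t\le n$ because $m\le n$, and $6t\le2n+m\le n+m+1+2\lfloor n/2\rfloor$. Lemma~\ref{l:blowup} gives
$$r(S(n,m))\ge5t+1\ge\tfrac56(2n+m-5)+1,$$
which implies (\ref{e:C5}).

The line graph of $K_7$ is a $(10,4)$-template. Indeed, it is $10$-regular on $21$ vertices, and the neighbors of $\{1,2\}$ which are disjoint from $\{1,3\}$ are the four pairs $\{2,j\}$ with $4\le j\le7$. Let $t=\lfloor(9n+5m-31)/115\rfloor$. If $n\ge2m$, then $10t\le n$. Moreover,
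$$23t\le n+m+1+\tfrac45(n-9)\le n+m+1+8\lfloor n/10\rfloor .$$
Lemma~\ref{l:blowup} gives
$$r(S(n,m))\ge21t+1\ge\tfrac{21}{115}(9n+5m-145)+1,$$
which implies (\ref{e:LK7}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
If $m\ge2$, then $n\le1.64(m+1)<2m+1$. Thus the only pairs $(n,m)$ in our range with $n>2m$ are $(1,0)$ and $(3,1)$, and Theorem~\ref{t:GHK} covers both.

Now let $n\le2m$ and $p=n+2m+2$, and suppose that some coloring of $K_p$ has no monochromatic $S(n,m)$. Since $p\le3.64(m+1)$, we have
$$m+1\ge\tfrac{25}{91}p\qquad\text{and}\qquad n=p-2(m+1)\le\tfrac{41}{91}p .$$
The graph supplied by Lemma~\ref{l:reduce} therefore contradicts Theorem~\ref{t:nograph}.
\end{proof}

\section{Concluding remarks}

\subsection*{A small counterexample}
Lemma~\ref{l:blowup} is effective for small trees. With the template $C_5$ and $t=6$ it gives $r(S(14,7))\ge31$, while the conjecture of Grossman, Harary and Klawe predicts $30$. In this coloring, five blue cliques of order six are arranged in a cycle. Consecutive cliques are joined in blue except for a red perfect matching, and all other edges are red.

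\subsection*{How far does $r(S(n,m))\le n+2m+2$ hold?}
By (\ref{e:C5}), the constant in Theorem~\ref{t:upper} cannot be raised above $7/4$. As far as we know, the range between $1.64$ and $1.699$ is still covered only by the computation in~\cite{NSZ}, and the range between $1.699$ and $7/4$ is open. A positive answer to the following question would close both gaps through Lemma~\ref{l:reduce}, apart from finitely many small trees.

\begin{question}
Let $H$ be a graph on $p$ vertices with maximum degree less than $7p/15$. Must $H$ have two non-adjacent vertices with at most $4p/15$ common neighbors?
\end{question}

\end{document}
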